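\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usetikzlibrary{automata}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lab}{\mathsf{L}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\moves}{\mathsf{moves}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\Paths}{\mathsf{Paths}}
\newcommand{\Dist}{\mathsf{Dist}}
\newcommand{\Prob}{\mathsf{Pr}}
\newcommand{\Tr}{\mathit{Tr}}
\newcommand{\adv}{\mathit{adv}}
\newcommand{\dis}{\mathit{dis}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\tuple}[1]{\langle #1\rangle}

\begin{document}

\title[Trace Refinement via Single Deviations]{Trace Refinement in Labelled Markov Decision Processes via Single Deviations}
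\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A labelled Markov chain refines a labelled Markov decision process (MDP) if every strategy of the MDP generates each finite trace with the same probability as the chain. Fijalkow, Kiefer and Shirmohammadi proved, by way of a bisimulation between distributions, that this property is decidable in $\NC$, hence in polynomial time. We give a short direct proof. The property holds exactly when the uniform strategy matches the chain and, in every reachable state, all moves yield the same trace probabilities if play is uniform afterwards. Both implications are read off from one telescoping sum, and the condition consists of linearly many equivalence tests between Markov chains. We also note that their undecidability proof for refinement in the opposite direction can be carried out with a one-state chain.
\end{abstract}

\maketitle

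\section{Introduction}

A labelled Markov chain (MC) outputs a letter from a finite alphabet~$\Lab$ with each transition. An observer who sees only these letters sees the \emph{trace-probability function} $\Tr\colon \Lab^*\to[0,1]$, where $\Tr(w)$ is the probability that the output begins with~$w$. For instance, the MC~$\C$ in Figure~\ref{fig:example} outputs~$a$ and then tosses a coin to decide between repeating~$b$ and repeating~$c$, so that $\Tr(abb)=\frac12$. MCs that have the same trace-probability function are \emph{equivalent}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,font=\small,every state/.style={minimum size=7mm,inner sep=1pt},mv/.style={circle,fill,inner sep=1.5pt}]
\node[state,initial,initial text={}] (p0) at (0,0) {$p_0$};
\node[state] (p1) at (1.7,0) {$p_1$};
\node[state] (pb) at (3.1,1.3) {$p_b$};
\node[state] (pc) at (3.1,-1.3) {$p_c$};
\path[->] (p0) edge node[above] {$1,a$} (p1)
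 (p1) edge node[above left] {$\frac12,b$} (pb)
 (p1) edge node[below left] {$\frac12,c$} (pc)
 (pb) edge[loop above] node {$1,b$} (pb)
 (pc) edge[loop below] node {$1,c$} (pc);
\node[mv,label=left:{$\m_2$}] (m2) at (5.9,0) {};
\node[state,initial,initial where=above,initial text={}] (q0) at (7.4,0) {$q_0$};
\node[mv,label=below:{$\m_1$}] (m1) at (8.4,0) {};
\node[state] (q1) at (10.2,0) {$q_1$};
\node[state] (qb) at (8,1.6) {$q_b$};
\node[state] (qc) at (8,-1.6) {$q_c$};
\draw (q0) -- (m1);
\draw (q0) -- (m2);
\path[->] (m1) edge node[above] {$1,a$} (q1)
 (m2) edge node[above left] {$\frac12,a$} (qb)
 (m2) edge node[below left] {$\frac12,a$} (qc)
 (q1) edge node[above right] {$\frac12,b$} (qb)
 (q1) edge node[below right] {$\frac12,c$} (qc)
 (qb) edge[loop above] node {$1,b$} (qb)
 (qc) edge[loop below] node {$1,c$} (qc);
\end{tikzpicture}
\caption{An MC~$\C$ (left) and an MDP~$\D$ (right) with $\D\sqsubseteq\C$. The two moves of~$q_0$ differ only in when the coin is tossed.}
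\label{fig:example}
\end{figure}

Equivalence of MCs is well understood. The linear algebra needed to decide it is due to Sch\"utzenberger~\cite{Sch61} and Paz~\cite{Paz71}. Tzeng gave a polynomial-time algorithm~\cite{Tze92} and later a parallel one~\cite{Tze96}, which places the problem in~$\NC$.\footnote{$\NC$ consists of the problems decided by uniform Boolean circuits of polynomial size and polylogarithmic depth. It is contained in~$\mathsf{P}$.}

In a labelled Markov decision process (MDP), a state may offer several \emph{moves}, and a \emph{strategy} selects among them, using randomness and the whole history. For MDPs $\D$ and~$\E$, the \emph{trace-refinement} relation $\D\sqsubseteq\E$ says that every trace-probability function achievable in~$\D$ is also achievable in~$\E$. In Figure~\ref{fig:example} we have $\D\sqsubseteq\C$, since the observer cannot tell whether the coin was tossed in the first step or in the second. Doyen, Henzinger and Raskin~\cite{DHR08} asked whether trace refinement is decidable. Fijalkow, Kiefer and Shirmohammadi~\cite{FKS20} answered that it is in~$\NC$ when $\E$ is an MC \cite[Theorem~5.12]{FKS20}, but undecidable in general, already when $\D$ is an MC \cite[Theorem~3.1]{FKS20}.

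Their proof of the $\NC$ bound has several stages. Strategies are first made to depend only on the trace and the current state, and are then cut into sequences of one-step strategies. This is used to identify refinement with a bisimulation on subdistributions, a notion due to Hermanns, Kr\v{c}\'al and K\v{r}et\'insk\'y~\cite{HKK14}. Bisimilarity is described by a vector space that is invariant under the transition matrices of all one-step strategies. Finally, a finite set spanning these matrices is encoded in two MCs over a new alphabet, and Tzeng's algorithm is applied. Kiefer and Tang~\cite{KT20} build on the same vector space to compute memoryless strategies that witness inequivalence.

In this paper we prove the $\NC$ bound without any of the stages that precede Tzeng's algorithm. Suppose that $\D\sqsubseteq\C$ for an MC~$\C$. Take the strategy that always picks a move uniformly at random, and alter it after \emph{one} history. The alteration must be invisible to the observer, and there is no second alteration that could compensate for it. So all moves available after that history must lead to the same trace probabilities. Conversely, if this is so in every reachable state, then any strategy can be turned into the uniform one, step by step, without changing the probability of a given trace. What remains is to compare MCs. For that we include the standard argument, so that our proof relies only on graph reachability and matrix arithmetic being in~$\NC$.

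The technique is borrowed from dynamic programming. Our Lemma~\ref{lem:telescope} is a version, for trace probabilities, of the performance difference lemma of Kakade and Langford~\cite{KL02}, and our Proposition~\ref{prop:condition} is in the spirit of the one-shot deviation principle (see Blackwell~\cite{Bla65}). Strategies that differ from a fixed one in a single \emph{state} occur in~\cite{FKS20,KT20}, where they provide the spanning set mentioned above. Changes at a single state are also used by Fatmi, Kiefer, Main and Parker~\cite{FKMP26} to study equivalence of MCs under perturbation. Our contribution is the observation that deviating after a single \emph{history} reduces refinement directly to equivalence of MCs.

For completeness we also prove the undecidability result. There the reduction is that of~\cite{FKS20}, slightly shortened so that the MC has only one state.

\section{Preliminaries}

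We use the model of~\cite{FKS20}. A \emph{trace} is a finite word over a finite set~$\Lab$ of labels, and $\epsilon$ is the empty trace. The set of probability distributions on a finite set~$S$ is written $\Dist(S)$.

\subsection{Labelled Markov Decision Processes}

An \emph{MDP} $\D=\tuple{Q,\mu_0,\Lab,\delta}$ has a finite set~$Q$ of states, an initial distribution $\mu_0\in\Dist(Q)$, and a finite relation $\delta\subseteq Q\times\Dist(\Lab\times Q)$. For each state~$q$, the set $\moves(q)=\{\m\mid\tuple{q,\m}\in\delta\}$ is required to be nonempty. Playing the move~$\m$ outputs~$a$ and leads to~$q'$ with probability $\m(a,q')$. In algorithmic problems, probabilities are fractions with binary numerator and denominator.

A \emph{path} is a sequence $\rho=q_0a_1q_1\cdots a_nq_n$ with $q_i\in Q$ and $a_i\in\Lab$. Its trace is $a_1\cdots a_n$, and $\last(\rho)=q_n$. We write $\Paths(w)$ for the set of paths with trace~$w$. (It is harmless to admit sequences with impossible transitions, as they will have probability zero.)

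\medskip\noindent\textbf{Strategies.}
A \emph{strategy}~$\alpha$ assigns to every path~$\rho$ a distribution $\alpha(\rho)$ on $\moves(\last(\rho))$. It determines probabilities of paths by $\Prob_\alpha(q)=\mu_0(q)$ and
\begin{equation}\label{eq:path}
\Prob_\alpha(\rho aq')=\Prob_\alpha(\rho)\sum_{\m\in\moves(\last(\rho))}\alpha(\rho)(\m)\,\m(a,q'),
\end{equation}
and probabilities of traces by $\Tr_{\D,\alpha}(w)=\sum_{\rho\in\Paths(w)}\Prob_\alpha(\rho)$. The \emph{uniform strategy}~$\sigma$ maps every path~$\rho$ to the uniform distribution on $\moves(\last(\rho))$.

Consider the graph on~$Q$ with an edge from $q$ to~$q'$ whenever $\m(a,q')>0$ for some $\m\in\moves(q)$ and $a\in\Lab$. A state is \emph{reachable} if it can be reached in this graph from the support of~$\mu_0$. By~\eqref{eq:path}, under any strategy, a path of positive probability ends in a reachable state. Under~$\sigma$, every reachable state is the end of such a path.

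\medskip\noindent\textbf{Labelled Markov chains.}
An \emph{MC}~$\C$ is an MDP with exactly one move in each state. It has a unique strategy, and we write $\Tr_\C$ for the resulting trace-probability function.

\subsection{Trace Refinement}

For MDPs $\D,\E$ over the same labels, $\D\sqsubseteq\E$ means that for every strategy~$\alpha$ of~$\D$ some strategy~$\beta$ of~$\E$ satisfies $\Tr_{\D,\alpha}=\Tr_{\E,\beta}$. The problem of deciding $\D\sqsubseteq\E$ is called $\mathsf{MDP\sqsubseteq MC}$ if $\E$ is required to be an MC, and $\mathsf{MC\sqsubseteq MDP}$ if $\D$ is. Thus $\mathsf{MDP\sqsubseteq MC}$ asks, given an MDP~$\D$ and an MC~$\C$, whether $\Tr_{\D,\alpha}=\Tr_\C$ for all strategies~$\alpha$.

\section{Single Deviations}

In this section we prove that $\mathsf{MDP\sqsubseteq MC}$ is in~$\NC$. Subsection~\ref{sub:telescope} compares an arbitrary strategy with the uniform one. Subsection~\ref{sub:condition} derives a condition for refinement, and Subsection~\ref{sub:nc} checks it in~$\NC$.

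\subsection{A Comparison with the Uniform Strategy}\label{sub:telescope}

Fix an MDP $\D=\tuple{Q,\mu_0,\Lab,\delta}$. Let $\U$ be the MC obtained from~$\D$ by replacing the moves of each state with their average, so that $\Tr_\U=\Tr_{\D,\sigma}$. Let $T_q$ be the trace-probability function of~$\U$ when started in state~$q$. For a move~$\m$ of~$\D$, let $T_\m$ be the trace-probability function of playing~$\m$ once and then continuing in~$\U$:
\begin{equation}\label{eq:Tm}
T_\m(\epsilon)=1,\qquad T_\m(av)=\sum_{q'\in Q}\m(a,q')\,T_{q'}(v).
\end{equation}
Conditioning on the initial state and on the first move, respectively, gives
\begin{equation}\label{eq:average}
\Tr_\U=\sum_{q\in Q}\mu_0(q)\,T_q,\qquad T_q=\frac{1}{|\moves(q)|}\sum_{\m\in\moves(q)}T_\m .
\end{equation}
For a strategy~$\alpha$, a path~$\rho$ ending in~$q$, and a trace~$v$, define the \emph{advantage}
\[
\adv_\alpha(\rho,v)=\Big(\sum_{\m\in\moves(q)}\alpha(\rho)(\m)\,T_\m(v)\Big)-T_q(v).
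\]
It measures how the probability of the continuation~$v$ changes if, after~$\rho$, we follow~$\alpha$ for one step before playing uniformly.

\begin{lem}\label{lem:telescope}
For every strategy~$\alpha$ and every trace~$w$,
\[
\Tr_{\D,\alpha}(w)-\Tr_\U(w)=\sum_{\substack{uv=w\\ v\ne\epsilon}}\ \sum_{\rho\in\Paths(u)}\Prob_\alpha(\rho)\,\adv_\alpha(\rho,v).
\]
\end{lem}

\begin{proof}
Let
\[
H(u,v)=\sum_{\rho\in\Paths(u)}\Prob_\alpha(\rho)\,T_{\last(\rho)}(v)
\]
be the probability of~$uv$ when $\alpha$ is followed for $|u|$ steps and play is uniform afterwards. Then $H(\epsilon,w)=\Tr_\U(w)$ by~\eqref{eq:average}, and $H(w,\epsilon)=\Tr_{\D,\alpha}(w)$. With $\rho$ ranging over $\Paths(u)$ and $\m$ over $\moves(\last(\rho))$, we have for each label~$a$:
\begin{align*}
H(ua,v)
&=\sum_{\rho}\Prob_\alpha(\rho)\sum_{\m}\alpha(\rho)(\m)\sum_{q'\in Q}\m(a,q')\,T_{q'}(v)&&\text{by~\eqref{eq:path}}\\
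&=\sum_{\rho}\Prob_\alpha(\rho)\sum_{\m}\alpha(\rho)(\m)\,T_\m(av)&&\text{by~\eqref{eq:Tm}}\\
&=H(u,av)+\sum_{\rho}\Prob_\alpha(\rho)\,\adv_\alpha(\rho,av)&&\text{definition of $\adv$.}
\end{align*}
Summing over all factorizations $w=uav$ gives the claim, as the $H$-terms telescope.
\end{proof}

\subsection{A Necessary and Sufficient Condition for Refinement}\label{sub:condition}

Lemma~\ref{lem:telescope} yields both directions of the following characterization.

\begin{prop}\label{prop:condition}
Let $\C$ be an MC over~$\Lab$. Then $\D\sqsubseteq\C$ if and only if
\begin{enumerate}
\item[(i)] $\Tr_\U=\Tr_\C$, and
\item[(ii)] $T_\m=T_q$ for all reachable states~$q$ of~$\D$ and all $\m\in\moves(q)$.
\end{enumerate}
\end{prop}

\begin{proof}
``$\Longleftarrow$'': Let $\alpha$ be any strategy. If $\Prob_\alpha(\rho)>0$ then $\last(\rho)$ is reachable, so $\adv_\alpha(\rho,v)=0$ for all~$v$ by~(ii). Hence every term of the sum in Lemma~\ref{lem:telescope} is zero, and $\Tr_{\D,\alpha}=\Tr_\U=\Tr_\C$ by~(i).

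``$\Longrightarrow$'': Applying $\D\sqsubseteq\C$ to the strategy~$\sigma$ gives~(i). For~(ii), let $q$ be reachable and $\m\in\moves(q)$. Choose a path~$\rho$ ending in~$q$ with $\Prob_\sigma(\rho)>0$, and let $u$ be its trace. Let $\alpha$ be the strategy that plays~$\m$ after~$\rho$ and agrees with~$\sigma$ on every other path. Then $\Prob_\alpha(\rho)=\Prob_\sigma(\rho)$, because the two strategies agree on the proper prefixes of~$\rho$. By~\eqref{eq:average}, the advantage of~$\alpha$ is zero on all paths other than~$\rho$. So for every $v\ne\epsilon$:
\begin{align*}
0&=\Tr_{\D,\alpha}(uv)-\Tr_\U(uv)&&\text{both terms equal $\Tr_\C(uv)$}\\
&=\Prob_\sigma(\rho)\,\big(T_\m(v)-T_q(v)\big)&&\text{Lemma~\ref{lem:telescope}.}
\end{align*}
Thus $T_\m(v)=T_q(v)$. For $v=\epsilon$ both sides equal~$1$.
\end{proof}

In Figure~\ref{fig:example}, only $q_0$ has more than one move. Both $T_{\m_1}$ and~$T_{\m_2}$ equal~$\Tr_\C$, hence so does their average $T_{q_0}=\Tr_\U$, and (i) and~(ii) hold.

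\subsection{An NC Algorithm}\label{sub:nc}

Reachability in directed graphs, iterated sums and products of integers, and powers of integer matrices (with the exponent in unary) are computable in~$\NC$; see~\cite{Coo85}. The same holds for rational numbers and matrices, as one can use the product of all denominators as a common denominator.

The next lemma is due to Tzeng~\cite{Tze96}, and is also the last step in~\cite{FKS20}. We recall a proof, using the Kronecker-product computation from~\cite[Section~5]{Kie20}.

\begin{lem}\label{lem:MC}
Given MCs $\C_1,\C_2$, one can decide in~$\NC$ whether $\Tr_{\C_1}=\Tr_{\C_2}$.
\end{lem}

\begin{proof}
Take the disjoint union of the two MCs, with $n$ states in total. Let $\Delta(a)[q,q']$ be the probability that state~$q$ outputs~$a$ and moves to~$q'$, and let $\Delta(a_1\cdots a_k)=\Delta(a_1)\cdots\Delta(a_k)$. Let $x$ be the row vector $(\mu_1,-\mu_2)$, where $\mu_i$ is the initial distribution of~$\C_i$, and let $\one$ be the all-ones column vector. Then $\Tr_{\C_1}(w)-\Tr_{\C_2}(w)=x\Delta(w)\one$.

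The spaces $V_k=\operatorname{span}\{\Delta(w)\one\mid |w|\le k\}\subseteq\mathbb{R}^n$ satisfy $\dim V_0=1$ and $V_{k+1}=V_0+\sum_a\Delta(a)V_k$. So they grow strictly until they become constant, and $V_{n-1}$ contains $\Delta(w)\one$ for every~$w$. Hence the MCs are equivalent if and only if
\[
\sum_{|w|<n}\big(x\Delta(w)\one\big)^2=\sum_{k=0}^{n-1}(x\otimes x)\Big(\sum_{a\in\Lab}\Delta(a)\otimes\Delta(a)\Big)^{k}(\one\otimes\one)
\]
is zero. The right-hand side involves only $n^2\times n^2$ matrices and can be evaluated in~$\NC$.
\end{proof}

\begin{thm}[{\cite[Theorem~5.12]{FKS20}}]\label{thm:main}
$\mathsf{MDP\sqsubseteq MC}$ belongs to~$\NC$, and therefore to~$\mathsf{P}$.
\end{thm}

\begin{proof}
Given $\D$ and~$\C$, compute the MC~$\U$ and the reachable states of~$\D$ in~$\NC$. The function~$T_q$ is the trace-probability function of~$\U$ started in~$q$. By~\eqref{eq:Tm}, the function~$T_\m$ is that of~$\U$ started in a fresh state whose only move is~$\m$. So the conditions of Proposition~\ref{prop:condition} are at most $|\delta|+1$ equivalence tests between MCs of polynomial size. Run them in parallel using Lemma~\ref{lem:MC}, and accept if all succeed.
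\end{proof}

\section{Undecidability}

Here we treat refinement in the opposite direction. We follow the reduction in~\cite[Theorem~3.1]{FKS20}, but merge its two sink states into one. This lets the MC consist of that state alone.

A \emph{probabilistic automaton} $\A=\tuple{Q,\mu_0,\Sigma,\tau,F}$ has finitely many states~$Q$, an initial distribution~$\mu_0$, a nonempty finite alphabet~$\Sigma$, a transition function $\tau\colon Q\times\Sigma\to\Dist(Q)$, and final states $F\subseteq Q$. Let $\dis_\A(w)$ be its distribution over states after reading~$w$, and let $\Prob_\A(w)=\sum_{q\in F}\dis_\A(w)(q)$. Call $\A$ \emph{universal} if $\Prob_\A(w)\ge\frac12$ for all $w\in\Sigma^*$. It is undecidable whether a given automaton with rational probabilities is universal~\cite{Paz71,Fij17}.

\begin{thm}
$\mathsf{MC\sqsubseteq MDP}$ is undecidable, even for MCs with one state.
\end{thm}

\begin{proof}
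Given~$\A$, let $\Lab=\Sigma\cup\{c,d\}$ with fresh labels $c,d$. The MC~$\C$ has a single state~$s$, which outputs each $a\in\Sigma$ with probability $\frac{1}{2|\Sigma|}$ and each of $c,d$ with probability~$\frac14$. The MDP~$\D$ has states $Q\cup\{s\}$ and initial distribution~$\mu_0$, and $s$ behaves as in~$\C$. Each $q\in Q$ has a move $\m_{q,d}$, and each $q\in F$ has in addition a move $\m_{q,c}$, where
\[
\m_{q,e}(e,s)=\frac12,\qquad \m_{q,e}(a,q')=\frac{\tau(q,a)(q')}{2|\Sigma|}\quad(a\in\Sigma,\ q'\in Q).
\]
We show that $\C\sqsubseteq\D$ if and only if $\A$ is universal.

Let $\alpha$ be any strategy and $w\in\Sigma^*$. The moves of a state agree on $\Sigma\times Q$. So, by induction on~$|w|$, the probability of generating~$w$ and ending in $q\in Q$ is $\Tr_\C(w)\,\dis_\A(w)(q)$. It follows that $\Tr_{\D,\alpha}(w)=\Tr_\C(w)$ and
\[
\Tr_{\D,\alpha}(wc)+\Tr_{\D,\alpha}(wd)=\tfrac12\Tr_\C(w),\qquad
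\Tr_{\D,\alpha}(wc)\le\tfrac12\Tr_\C(w)\,\Prob_\A(w).
\]
Since $\Tr_\C(wc)=\frac14\Tr_\C(w)>0$, the inequality shows that $\Tr_{\D,\alpha}=\Tr_\C$ is possible only if $\A$ is universal.

Conversely, let $\A$ be universal. After a path with trace $w\in\Sigma^*$ that ends in $q\in F$, let $\alpha$ play $\m_{q,c}$ with probability $1/(2\Prob_\A(w))\le1$. Then $\Tr_{\D,\alpha}(wc)=\frac14\Tr_\C(w)$, and hence also $\Tr_{\D,\alpha}(wd)=\frac14\Tr_\C(w)$. After the first $c$ or~$d$ the MDP is in state~$s$, so $\Tr_{\D,\alpha}(wev)=\frac14\Tr_\C(w)\Tr_\C(v)=\Tr_\C(wev)$ for all $e\in\{c,d\}$ and $v\in\Lab^*$. Thus $\Tr_{\D,\alpha}=\Tr_\C$.
\end{proof}

\section{Conclusions}

To decide whether an MC refines an MDP, it suffices to examine the uniform strategy and its deviations after a single history. This gives the $\NC$ bound of~\cite{FKS20} from one telescoping sum and the classical equivalence test for MCs.

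The argument uses that an MC cannot respond to a deviation. It therefore says nothing about distribution-based bisimilarity of two MDPs, which is shown in~\cite{FKS20} to be in~$\mathsf{coNP}$, and it does not address the question raised there of whether that problem is in~$\mathsf{P}$.

\end{document}
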